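\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\newtheorem*{conj}{Conjecture}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Kod}{\operatorname{Kod}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\overline\partial}

\title[A short proof of Liu's structure theorem]{\bf A short proof of the structure theorem for compact K\"ahler manifolds with nonpositive bisectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Liu proved Yau's conjecture that a compact K\"ahler manifold $(M,g)$ with nonpositive bisectional curvature is finitely covered by a flat torus bundle over a manifold with $c_1<0$. We give a short proof which uses neither the Ricci flow nor the results of Wu and Zheng on which Liu's proof depends. We solve the equation $h+\Ric(h)=g$ and observe that $S=h-g$ satisfies $\Delta S\leq 2S$. This inequality splits the universal cover for $h$, and the equation carries the splitting over to $g$. A Bochner argument then yields the torus bundle.
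\end{abstract}
\maketitle

\section{\bf{Introduction}}

A compact Riemann surface with nonpositive curvature is either a flat torus or a curve with $c_1<0$. In higher dimensions one hopes that a sign on the bisectional curvature forces a similarly rigid picture. For the nonnegative sign, such a picture is provided by Mok's uniformization theorem \cite{Mok}. For the nonpositive sign, Yau predicted that every example is assembled from the two types seen in dimension one (see \cite{WZ}).

\begin{conj}
Up to a finite covering, a compact K\"ahler manifold with nonpositive bisectional curvature is a holomorphic and metric bundle of flat complex tori, whose base is a compact K\"ahler manifold with nonpositive bisectional curvature and $c_1<0$.
\end{conj}

Here a holomorphic and metric bundle is one whose local trivializations can be chosen to be holomorphic isometries onto products. Yau treated submanifolds of complex tori (see \cite[Theorem 1]{Liu}). For real analytic metrics, the conjecture was established by Zheng \cite{Z} when the sectional curvature is nonpositive, and then by Wu and Zheng \cite{WZ} without that restriction. H\"oring \cite{Ho} obtained an algebraic analogue for projective manifolds with nef cotangent bundle, assuming that the canonical bundle is semiample. The full conjecture is a theorem of Liu \cite{Liu}, and the purpose of this note is to give a simpler proof of it.

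\begin{theorem}[Liu]\label{main}
Suppose that the compact K\"ahler manifold $(M^n,g)$ has nonpositive bisectional curvature, and denote by $r$ the maximal rank of $\Ric(g)$. Then some finite cover $M'$ of $M$ is a holomorphic and metric bundle over a compact K\"ahler manifold $N^k$, with a flat complex torus $T$ as fiber, such that:
\begin{enumerate}
\item $N$ has nonpositive bisectional curvature, its Ricci tensor is negative definite on a nonempty open set, and $c_1(N)<0$;
\item $M'$ is diffeomorphic to $T\times N$;
\item $r=k=\Kod(M)$, the Kodaira dimension of $M$.
\end{enumerate}
\end{theorem}

\begin{cor}
If $\Ric(g)$ is nowhere negative definite, then the universal cover $\tilde M$ is holomorphically isometric to a product with a factor $\CC$.
\end{cor}

The method also gives Liu's splitting theorem for flat submanifolds \cite[Theorem 3]{Liu} in a few lines.

\begin{theorem}\label{sub}
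Let $(M,g)$ be as in theorem \ref{main}. If $\Ric(g)$ restricts to zero on a complete, flat, immersed complex submanifold of dimension $d$, then $\tilde M$ is holomorphically isometric to a product with a factor $\CC^d$.
\end{theorem}

Liu's proof of theorem \ref{main}, the only one we know of, runs the Ricci flow from $g$. The flow need not preserve the curvature hypothesis, so he constructs a moving family of convex sets of curvature operators, in the manner of B\"ohm and Wilking \cite{BW}, to keep $\Ric\leq0$ for a short time. He splits the evolved metrics by the strong maximum principle, shows that the splitting is independent of time, and returns to $g$. For the equality $r=k$ he uses the local splitting theorem \cite[Corollary C]{WZ}, which rests on a study of the Ricci kernel foliation. For the torus bundle he appeals to the proof of \cite[Theorem E]{WZ}.

We keep Liu's idea of splitting an auxiliary metric with $\Ric\leq 0$, but we take this metric to be the solution $h$ of
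\begin{equation}\label{eq:h}
h+\Ric(h)=g.
\end{equation}
Now $\Ric(h)\leq0$ just says $g\leq h$. This is a Schwarz lemma, so it needs the bisectional curvature of $g$ only, and the curvature tensor of $h$ never has to be estimated. If $h$ is a product, then \eqref{eq:h} shows that $g$ is a product. The same metric $h$ exhibits $c_1(N)<0$, and $r=k$ follows from Stokes' theorem. The Ricci kernel foliation of $g$ plays no role, and we construct the torus bundle directly. The tools that we quote are classical, and none of them has a curvature hypothesis.

Several ideas are borrowed. Equation \eqref{eq:h} is a backward Euler step for the Ricci flow, as in Rubinstein \cite{Ru} and La Nave and Tian \cite{LT}. Wu and Yau \cite{WY} combined it with the Schwarz lemma for the trace $\operatorname{tr}_hg$ to treat negative holomorphic sectional curvature. Our claim \ref{schwarz} is the Chern--Lu computation \cite{Lu} without the trace. The use of Bony's maximum principle on the frame bundle comes from Brendle and Schoen \cite{BS}. Obtaining the torus from the discreteness of a projection of the deck group is the approach of Eberlein \cite{E} and of \cite{WZ}. The lemma on Killing fields that we use for this is a variant of results of Nadel \cite{N}, Rong \cite{Ro}, Touzet \cite{T}, and B\"ohm and Lafuente \cite{BL}, and we prove it by the known device of differentiating the volume of abelian orbits \cite{Ro,BL}. What we have not found in the literature is the use of \eqref{eq:h} to obtain the splitting.

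\section{\bf{Preliminaries}}

We take $M$ to be connected. We identify $J$-invariant symmetric $2$-tensors with real $(1,1)$-forms, so $g$ also denotes the K\"ahler form, and ranks of such tensors are complex ranks. In any holomorphic coordinates, the curvature of a K\"ahler metric is
\begin{equation}\label{eq:curv}
R_{i\bar ja\bar b}=-\partial_a\partial_{\bar b}g_{i\bar j}+g^{p\bar q}\,\partial_ag_{i\bar q}\,\partial_{\bar b}g_{p\bar j},
\end{equation}
and its trace is $\Ric(g)=-\ddbar\log\det(g_{i\bar j})$. Nonpositive bisectional curvature means that $R(v,\bar v,w,\bar w)\leq0$ for all $v,w\in T^{1,0}M$. Besides the de Rham decomposition theorem, we use the following facts.

\medskip
\textbf{The Aubin--Yau theorem} (\cite{Au}, \cite[Theorem 4]{Y}).
Let $\omega$ be a K\"ahler form and $\Omega$ a smooth positive volume form on a compact complex $n$-manifold. Then there is a smooth real function $\varphi$ with $\omega+\ddbar\varphi>0$ and $(\omega+\ddbar\varphi)^n=e^\varphi\Omega$.

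\medskip
\textbf{Bony's maximum principle} (\cite{Bo}, see \cite[Proposition 4]{BS}).
Let $E_1,\dots,E_s$ be smooth vector fields on a manifold, and let $u\geq0$ be a smooth function with $\sum_aE_aE_au\leq Cu$ for a constant $C$. Let $\sigma$ be a path with $\sigma'(t)=\sum_af_a(t)E_a$, where the $f_a$ are smooth. If $u$ vanishes at the initial point of $\sigma$, then it vanishes along $\sigma$.

\medskip
\textbf{Discrete groups of isometries.}
The isometry group of a connected Riemannian manifold is a Lie group acting properly, so its discrete subgroups act properly discontinuously. \emph{Bieberbach's theorem} \cite[Section 3.2]{W} states that the translations in a discrete cocompact group of isometries of $\mathbb R^s$ form a lattice of rank $s$. \emph{Auslander's theorem} \cite[Theorem 8.24]{Ra} states that if $\Gamma$ is a discrete subgroup of a Lie group $L$, and $Q$ is a closed connected solvable normal subgroup of $L$, then the closure of the image of $\Gamma$ in $L/Q$ has solvable identity component.

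\medskip
\textbf{Harmonic functions with given periods.}
Let $\Gamma$ be the deck group of the universal cover of a closed Riemannian manifold. For each homomorphism $c:\Gamma\to\mathbb R$, the cover carries a harmonic function $f$ with
\begin{equation}\label{eq:periods}
f\circ\gamma=f+c(\gamma)\qquad(\gamma\in\Gamma).
\end{equation}
Indeed, $c$ is a real cohomology class of degree one, and $f$ is a primitive of the lift of its harmonic representative.

\medskip
\textbf{Kodaira dimension.}
The Kodaira dimension of a compact complex manifold is unchanged by finite unramified coverings \cite[Theorem 6.10]{U}. When $c_1<0$ it equals the dimension, by the Kodaira embedding theorem.

\section{\bf{The proof of theorem \ref{main}}}

We first split the universal cover.

\begin{prop}\label{split}
Equation \eqref{eq:h} has a K\"ahler solution $h$ on $M$. With $m=n-r$, there is a biholomorphism $\tilde M\cong\CC^m\times Y^r$ under which
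$$g=g_0\oplus g_Y,\qquad h=g_0\oplus h_Y,$$
where $g_0$ is the Euclidean metric and $\Ric(h_Y)<0$ everywhere on $Y$.
\end{prop}

\begin{proof}
Since $\Ric(g)\leq0$, the form $g-\Ric(g)$ is K\"ahler. The Aubin--Yau theorem gives a K\"ahler metric $h=g-\Ric(g)+\ddbar\varphi$ with $h^n=e^\varphi g^n$. Then $\Ric(h)=\Ric(g)-\ddbar\varphi=g-h$, which is \eqref{eq:h}. Put
\begin{equation}\label{eq:S}
S=h-g=-\Ric(h)=-\Ric(g)+\ddbar\varphi.
\end{equation}
Let $\nabla$ be the Levi-Civita connection of $h$, and let $\Delta=\operatorname{tr}_h\nabla^2$.

\begin{claim}\label{schwarz}
$\Delta S\leq2S$.
\end{claim}

\begin{proof}
At a given point choose holomorphic coordinates with $h_{i\bar j}=\delta_{ij}$ and $dh_{i\bar j}=0$, and regard tensors at that point as matrices. Formula \eqref{eq:curv} for $h$ gives $\sum_a\partial_a\partial_{\bar a}h_{i\bar j}=S_{i\bar j}$. Formula \eqref{eq:curv} for $g$ and the curvature hypothesis show that the matrix
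$$P_{i\bar j}=\sum_a\partial_a\partial_{\bar a}g_{i\bar j}=\sum_a\big(-R(g)_{i\bar ja\bar a}+g^{p\bar q}\,\partial_ag_{i\bar q}\,\partial_{\bar a}g_{p\bar j}\big)$$
is positive semidefinite. Differentiating $\nabla_ag_{i\bar j}=\partial_ag_{i\bar j}-h^{p\bar q}(\partial_ah_{i\bar q})g_{p\bar j}$ and its conjugate, we obtain
$$\sum_a\nabla_{\bar a}\nabla_ag=P-Sg,\qquad\sum_a\nabla_a\nabla_{\bar a}g=P-gS.$$
The sum of these two expressions is $\Delta g$. Since $\nabla h=0$, and $g=I-S$ at the point,
\[\Delta S=-\Delta g=2(S-S^2-P)\leq2S.\qedhere\]
\end{proof}

\begin{claim}\label{parallel}
$S\geq0$, and $\ker S$ is invariant under the parallel transport of $h$.
\end{claim}

\begin{proof}
On the bundle of $h$-orthonormal frames $e=(e_1,\dots,e_{2n})$, consider the function $u(e)=S(e_1,e_1)$. Let $E_a$ be the vector field whose value at $e$ is the horizontal lift of $e_a$. Its flow is parallel transport of $e$ along the geodesic in the direction $e_a$, so
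$$\sum_aE_aE_au=(\Delta S)(e_1,e_1)\leq2u.$$
The frame bundle is compact, and the left side is nonnegative at a minimum of $u$. Hence $u\geq0$, that is, $S\geq0$. Consequently $u(e)=0$ exactly when $e_1\in\ker S$. By Bony's maximum principle, this condition persists along horizontal paths.
\end{proof}

Thus $S$ has constant rank, say $k$, and $\ker S$ is a parallel $J$-invariant distribution. By the de Rham theorem, $(\tilde M,h)$ is a product $(Z,h_Z)\times(Y^k,h_Y)$ of complete simply connected K\"ahler manifolds, with $TZ=\ker S$. By \eqref{eq:S}, $\Ric(h_Z)=0$ and $\Ric(h_Y)<0$. Now \eqref{eq:h} reads
$$g=h_Z\oplus g_Y,\qquad\text{where } g_Y=h_Y+\Ric(h_Y).$$
As $h_Z$ is a factor of $g$, its bisectional curvatures are nonpositive. They sum to Ricci curvatures, which are zero, so they all vanish. Hence $h_Z$ is flat and $(Z,h_Z)=(\CC^{n-k},g_0)$.

It remains to see that $k=r$. By \eqref{eq:S} and Stokes' theorem,
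$$\int_MS^j\wedge g^{n-j}=\int_M(-\Ric(g))^j\wedge g^{n-j}\qquad(0\leq j\leq n).$$
Both $S$ and $-\Ric(g)$ are semipositive. So the left side is positive exactly for $j\leq k$, and the right side exactly for $j\leq r$.
\end{proof}

To descend from $\tilde M$ to a finite cover, we need a version of Bochner's theorem on Killing fields.

\begin{lemma}
Let $(M,h)$ be a closed Riemannian manifold, and let $\mathfrak a$ be a solvable Lie algebra of Killing fields on $\tilde M$ with $\gamma_*\mathfrak a=\mathfrak a$ for every deck transformation $\gamma$. Suppose that each $X\in\mathfrak a$ satisfies $\Ric(X,X)<0$ wherever $X\neq0$. Then $\mathfrak a=0$.
\end{lemma}

\begin{proof}
Suppose $\mathfrak a\neq0$. Replacing $\mathfrak a$ by the last nonzero term of its derived series, we may assume that it is abelian. Put $D_p=\{X(p):X\in\mathfrak a\}$. For $X,X',X''\in\mathfrak a$, the expression $\langle\nabla_{X'}X,X''\rangle$ is symmetric in $X,X'$ and skew in $X',X''$, so it is zero. Thus
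\begin{equation}\label{eq:perp}
\text{the skew-symmetric map }(\nabla X)_p\text{ sends }D_p\text{ into }D_p^\perp.
\end{equation}

Let $X_1,\dots,X_d$ be a basis of $\mathfrak a$, and set $w_{ab}=\langle X_a,X_b\rangle$ and $w=\det(w_{ab})\geq0$. We check that $w\not\equiv0$. Take a point $p$ where $\dim D_p$ is maximal, so that $D$ is a smooth subbundle near $p$. Suppose that $X\in\mathfrak a$ vanishes at $p$. Since $X$ is a section of $D$, the image of $(\nabla X)_p$ lies in $D_p$. By \eqref{eq:perp}, the square of $(\nabla X)_p$ takes values in $D_p\cap D_p^\perp=0$, and skew-symmetry gives $(\nabla X)_p=0$. A Killing field vanishing to first order at a point is zero. Hence $w(p)>0$.

For a deck transformation $\gamma$ we have $w\circ\gamma=e^{c(\gamma)}w$, where $c(\gamma)=-2\log|\det(\gamma_*|_{\mathfrak a})|$ is a homomorphism. Choose a harmonic $f$ as in \eqref{eq:periods}. Then $e^{-f}w$ descends to $M$, so it has a positive maximum at some point $x$. There $\Delta\log w\leq0$.

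A change of basis of $\mathfrak a$ multiplies $w$ by a constant, so we may assume that the $X_a$ are orthonormal at $x$. For commuting Killing fields,
$$\nabla w_{ab}=-2\nabla_{X_b}X_a,\qquad\Delta w_{aa}=2|\nabla X_a|^2-2\Ric(X_a,X_a),$$
the second identity being Bochner's formula. By \eqref{eq:perp}, the two off-diagonal blocks of $\nabla X_a$ with respect to $D_x\oplus D_x^\perp$ each have squared norm $\sum_b|\nabla_{X_b}X_a|^2$. Therefore $2|\nabla X_a|^2\geq\sum_b|\nabla w_{ab}|^2$ at $x$, and
$$\Delta\log w=\sum_a\Delta w_{aa}-\sum_{a,b}|\nabla w_{ab}|^2\geq-2\sum_a\Ric(X_a,X_a)>0$$
at $x$. This is a contradiction.
\end{proof}

We return to the setting of proposition \ref{split}. The deck group $\Gamma$ preserves $g$ and $h$, hence also $\ker S$ and its orthogonal complement. So each $\gamma\in\Gamma$ has the form
$$\gamma(z,y)=(A_\gamma z+b_\gamma,\ \gamma_Y(y)),$$
where $A_\gamma\in U(m)$, $b_\gamma\in\CC^m$, and $\gamma_Y$ is a holomorphic isometry of both $g_Y$ and $h_Y$. Let $G$ be the isometry group of $(Y,h_Y)$.

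\begin{claim}\label{discrete}
The group $\Gamma_Y=\{\gamma_Y:\gamma\in\Gamma\}$ is discrete in $G$.
\end{claim}

\begin{proof}
Apply Auslander's theorem to $\Gamma\subset(\CC^m\rtimes U(m))\times G$ and $Q=\CC^m$. It shows that the closure $H$ of $\{(A_\gamma,\gamma_Y):\gamma\in\Gamma\}$ in $U(m)\times G$ has solvable Lie algebra. Project this algebra to the Lie algebra of $G$. The result is a solvable, $\Gamma$-invariant algebra of Killing fields on $(\tilde M,h)$ tangent to $Y$. Since $\Ric(h_Y)<0$, it is zero by the Lemma. So the projection $H\to G$ is locally constant. It is also proper, because $U(m)$ is compact. Its image, which contains $\Gamma_Y$, therefore meets each compact subset of $G$ in a finite set.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
We begin with the fiber. The group $\Gamma_0=\{\gamma:\gamma_Y=1\}$ is a discrete group of isometries of $\CC^m$. To see that it is cocompact, fix $y\in Y$ and a compact set $K\subset\tilde M$ with $\Gamma K=\tilde M$. By claim \ref{discrete}, the elements $\gamma$ for which $\gamma K$ meets $\CC^m\times\{y\}$ lie in finitely many cosets $\Gamma_0\gamma_i$. So the $\Gamma_0$-translates of the compact set $\bigcup_i\gamma_iK$ cover $\CC^m\times\{y\}$. By Bieberbach's theorem, the translations in $\Gamma_0$ form a lattice $\Lambda$ of rank $2m$. Put $T=\CC^m/\Lambda$.

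Next we choose the cover. Since $\Lambda$ is normal in $\Gamma$, every $A_\gamma$ preserves $\Lambda$. Only finitely many unitary maps do so, and thus $\Gamma_1=\{\gamma:A_\gamma=I\}$ has finite index in $\Gamma$. The map $\tau:\Gamma_1\to T$, $\tau(\gamma)=b_\gamma \bmod\Lambda$, is a homomorphism. Its image is a finitely generated abelian group, so it contains a free abelian subgroup $B$ of finite index. Let $\Gamma'=\tau^{-1}(B)$ and $\Pi=\Gamma'/\Lambda$. We obtain a finite cover
$$M'=\tilde M/\Gamma'=(T\times Y)/\Pi$$
of $M$, where $\Pi$ acts freely by $\gamma(t,y)=(t+\tau(\gamma),\gamma_Y(y))$.

Since $\Gamma'\cap\Gamma_0=\Lambda$, the group $\Pi$ embeds in $\Gamma_Y$ and acts properly discontinuously on $Y$. This action is free as well. Indeed, if $\gamma\in\Pi$ fixes $y$, then $\gamma$ has finite order, so $\tau(\gamma)=0$ because $B$ is torsion free. Then $\gamma$ fixes $(0,y)$, and $\gamma=1$. Therefore $N=Y/\Pi$ is a compact complex manifold of dimension $k=r$, and $g_Y$ and $h_Y$ descend to it. Over an evenly covered open set $V\subset N$, the projection $q:M'\to N$ is holomorphically isometric to $(T,g_0)\times(V,g_Y)\to V$. This is the required bundle, and we verify (1)--(3).

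(1). The metric $g_Y$ is a factor of $g$, and the other factor is flat. So $g_Y$ has nonpositive bisectional curvature, and the maximal rank of $\Ric(g_Y)$ is $r=\dim N$. Thus $\Ric(g_Y)<0$ on a nonempty open set. Since $\Ric(h_Y)<0$ everywhere, $c_1(N)<0$.

(2). As $B$ is free abelian, $\tau:\Pi\to B\subset T$ lifts to a homomorphism $\tilde\tau:\Pi\to\CC^m$. Applying \eqref{eq:periods} on $N$ to the real components of $\tilde\tau$, we get a smooth map $F:Y\to\CC^m$ with $F\circ\gamma_Y=F+\tilde\tau(\gamma)$. Then $(t,y)\mapsto(t-F(y),y)$ descends to a diffeomorphism $M'\to T\times N$.

(3). The form $dz^1\wedge\dots\wedge dz^m$ is $\Gamma'$-invariant, so $K_{M'}\cong q^*K_N$. The fibers of $q$ are compact and connected, so $H^0(M',K_{M'}^{\ell})=H^0(N,K_N^{\ell})$ for all $\ell\geq1$. Hence $\Kod(M)=\Kod(M')=\Kod(N)=k=r$.
\end{proof}

\section{\bf{The proof of theorem \ref{sub}}}

\begin{proof}
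We apply to the potential $\varphi$ the Liouville argument which Liu, following Yu \cite{Yu}, applies along the Ricci flow. The submanifold is covered by $\CC^d$, so there is a holomorphic immersion $\iota:\CC^d\to M$ with $\iota^*\Ric(g)=0$. By \eqref{eq:S} and claim \ref{parallel},
$$\ddbar(\varphi\circ\iota)=\iota^*S\geq0.$$
A bounded plurisubharmonic function on $\CC^d$ is constant, so $\iota^*S=0$. Hence $d\iota$ takes values in $\ker S$, and $d\leq m$. Proposition \ref{split} now gives the factor $\CC^d$.
\end{proof}

\end{document}
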